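\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Bh}{\hat{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\mult}{\mathrm{mult}}

\title{Affine Springer fibers of arbitrary type and walks on Weyl group characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
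\begin{document}

\maketitle

\begin{abstract}
We determine the bigraded Weyl group character of the stable cohomology of elliptic homogeneous affine Springer fibers, for every simple group and every elliptic slope. When the denominator of the slope is the Coxeter number, the answer is an explicit sum over walks on the irreducible characters, which in type $A$ equals the series computed by Hikita. For the other slopes, a similar sum recovers the bigraded character from the ordinary graded traces of elliptic elements.
\end{abstract}

\section{Introduction}

The graded Weyl group character of a Springer fiber has two well-known descriptions. In type $A$ it is a generating function for tableaux, with Kostka--Foulkes polynomials as Schur coefficients. In every type it is the solution of a triangular system of equations, due to Lusztig and Shoji. Hikita found an affine and bigraded counterpart of the first description. This paper gives a counterpart of the second.

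We begin with Hikita's result. Let $d>0$ be prime to $n$, let $v\in\mathfrak{sl}_{n}(\!(\varpi)\!)$ be regular semisimple and homogeneous of slope $d/n$, and let $\Bh_{v}$ be its affine Springer fiber in the affine flag variety. Let $D(z;q,t)$ be the generating function of rational parking functions by $\mathrm{dinv}$ and area.

\begin{thm}[\cite{Hik}, Theorem 4.15]\label{hikita}
A chain of closed subvarieties of $\Bh_{v}$ defines a filtration on $H_{*}(\Bh_{v})$ whose associated graded has Frobenius series
$$q^{(n-1)(d-1)/2}\,\omega D(z;q^{-1},t).$$
\end{thm}

The polynomial $D$ is the subject of the shuffle theorems of Carlsson and Mellit \cite{CM,Mel}. Later work in type $A$ treats other slopes and other curve singularities; see \cite{GMO,KTs,KO,BHM}. Our aim is to pass to the other types.

Let $G$ be a simple and simply connected complex group of rank $r$, with Weyl group $W$, Coxeter number $h$, positive roots $\Phi^{+}$ and reflection representation $V$. Let $\gamma\in\mathfrak{g}(\!(\varpi)\!)$ be regular semisimple, elliptic and homogeneous of slope $\nu=d/m>0$, written in lowest terms. Homogeneity means that every invariant polynomial of degree $k$ takes at $\gamma$ a value in $\C\varpi^{\nu k}$. The possible $m$ are the regular elliptic numbers of $W$. In type $A$ only $m=h$ occurs, which is the setting of Theorem \ref{hikita}. In type $E_{8}$ there are twelve possibilities.

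A finite abelian subgroup $S_{\gamma}$ of the centralizer of $\gamma$ acts on $\Bh_{\gamma}$. We write
$$H^{*}=H^{*}(\Bh_{\gamma},\C)^{S_{\gamma}}$$
for the stable part of the cohomology. It is the whole cohomology if $m=h$. Oblomkov and Yun \cite{OY} defined the perverse filtration $P$ on $H^{*}$ (see section 2.2). We set
$$\cF_{\gamma}(q,t)=\sum_{i,p}q^{i/2}\,t^{\,p-i/2}\,[\gr^{P}_{p}H^{i}],$$
with coefficients in the representation ring of $W$. The total degree in $q,t$ is the perverse degree $p$.

Kivinen \cite{Kiv} proved that in type $A$ Hikita's filtration is opposite to $P$, so that $\cF_{v}$ is the series in Theorem \ref{hikita}. In other types a chain of subvarieties like Hikita's need not exist (Remark \ref{nostrat}), and $\cF_{\gamma}$ is the natural replacement. Two specializations have been studied in all types. The series $\cF_{\gamma}(q,1)$ is the ordinary graded character, which is accessible through the pavings of \cite{GKM}; for $m=h$ its value at $q=1$ is due to Sommers \cite{Som}. The series $\cF_{\gamma}(t,t)$ is the character of a finite dimensional module over a rational Cherednik algebra \cite{OY}. We determine the series in two variables.

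Write $\Lambda^{k}=\Lambda^{k}V$, and let $E(u)=\sum_{k}(-u)^{k}\Lambda^{k}$ be the virtual character $w\mapsto\det(1-uw)$. Let $\langle-,-\rangle$ be the inner product of characters. For an irreducible character $\tau$, we set
$$c_{\tau}=\sum_{\alpha\in\Phi^{+}}\Big(1-\frac{\tau(s_{\alpha})}{\tau(1)}\Big).$$
For example, $c_{\Lambda^{j}}=jh$.

\begin{thm}\label{triangular}
For every $G$, $\gamma$ and $\tau$ as above:
\begin{enumerate}[(1)]
\item $\langle\cF_{\gamma}E(q),\tau\rangle$ has no terms of total degree less than $\nu c_{\tau}$;
\item $\langle\cF_{\gamma}E(t),\tau\rangle$ has no terms of total degree greater than $\nu c_{\tau}$.
\end{enumerate}
\end{thm}

These conditions can be solved. A \emph{walk} is a sequence
$$\pi=\big((p_{0},\tau_{0}),\ldots,(p_{l},\tau_{l})\big),\qquad l\geq0,$$
of nonnegative integers $p_{i}$ and irreducible characters $\tau_{i}$, whose steps $k_{i}=p_{i}-p_{i-1}$ lie between $1$ and $r$. We set
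$$\mult(\pi)=\prod_{i=1}^{l}(-1)^{k_{i}-1}\langle\tau_{i-1}\otimes\Lambda^{k_{i}},\tau_{i}\rangle,\qquad
b(\pi)=\sum_{\substack{1\leq i\leq l\\ p_{i}<\nu c_{\tau_{i}}}}k_{i}.$$

\begin{thm}\label{allslopes}
Let
$$g_{\tau}(q)=\frac{1}{|W|}\sum_{w\in W}\det(1-w)\,\tau(w)\sum_{i}q^{i/2}\,\mathrm{tr}(w,H^{i}).$$
Then for every $p$ we have
$$\sum_{i}q^{i/2}[P_{p}H^{i}]=\sum_{\pi}g_{\tau_{0}}(q)\,\mult(\pi)\,q^{b(\pi)}\,\tau_{l},$$
where $\pi$ runs over the walks with $p_{0}\geq\nu c_{\tau_{0}}$ and $p_{l}=p$.
\end{thm}

Thus $\cF_{\gamma}$ is determined by the traces of the elliptic elements of $W$ on ordinary cohomology. For $m=h$ no geometric input is needed at all.

\begin{dfn}\label{defZ}
Let $d>0$ be prime to $h$ and let $\nu=d/h$. The \emph{weight} of a step of length $k$ ending at $(p,\tau)$ is
$$\begin{cases}
q^{k}&\mbox{if }p<\nu c_{\tau},\\[1mm]
\dfrac{q^{j}t^{k}-q^{k}t^{j}}{q^{j}-t^{j}}&\mbox{if }(p,\tau)=(dj,\Lambda^{j})\mbox{ for some }1\leq j\leq r,\\[3mm]
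t^{k}&\mbox{otherwise}.
\end{cases}$$
Let $\mathrm{wt}(\pi)$ be the product of the weights of the steps of $\pi$. We set
$$Z_{d}(q,t)=\sum_{\pi}\mult(\pi)\,\mathrm{wt}(\pi)\,\tau_{l},$$
where $\pi$ runs over the walks starting at $(0,\triv)$. There are finitely many terms in each total degree.
\end{dfn}

\begin{thm}\label{coxeter}
For every $G$ and every $\gamma$ of slope $d/h$, we have $\cF_{\gamma}(q,t)=Z_{d}(q,t)$.
\end{thm}

This extends Theorem \ref{hikita} to all simple groups, the exceptional ones included, by a formula that involves only the character table of $W$. In type $A$ it gives a new formula for $D$. There are three things that we do not obtain. Our sums have signs, so they are not manifestly positive as Hikita's is. For $m<h$ we do not evaluate the $g_{\tau}$ in closed form. For $m<h$ we also do not treat the unstable part of the cohomology.

The proof has two steps. The Hodge--Riemann relations for the Hitchin map give a Hermitian form on the Cherednik module, whose sign alternates with the cohomological degree. The Casimir operator of the Koszul complex then becomes a difference of two Laplacians, and its sign decides which of two Koszul complexes is exact.

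Both steps have precedents. That a Hodge filtration should govern the sign of an invariant form is the philosophy of Schmid--Vilonen \cite{SV} and Davis--Vilonen \cite{DV}. Hodge--Riemann relations on equivariant stalks appear in \cite{BL,Wil}, and Ma \cite{Ma} used Hodge filtrations on Cherednik modules of type $A$. The Laplacian argument is a variant of Parthasarathy's Dirac inequality; see \cite{Ciu} for Cherednik algebras. The bounds in Theorem \ref{triangular} resemble those that define the stable bases studied by Gorsky and Negu\c{t} \cite{GN}.

The paper is arranged as follows. Section 2 states the known results that we use. Section 3 solves the triangular conditions and gives examples. Section 4 constructs the Hermitian form and proves the main theorems.

\section{Springer theory and Hodge theory}

\subsection{Rational Cherednik algebras}

Fix a real orthonormal basis of $V$, and write $\alpha_{i}$, $\alpha^{\vee}_{i}$ for the coordinates of roots and coroots. The algebra $\mathfrak{H}_{\nu}$ is generated by $W$ and two commuting families $x_{1},\ldots,x_{r}$ and $y_{1},\ldots,y_{r}$. Each family spans a copy of $V$ under conjugation by $W$, and
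\begin{equation}\label{relation}
[y_{i},x_{j}]=\delta_{ij}-\nu\sum_{\alpha\in\Phi^{+}}\alpha_{i}\alpha_{j}^{\vee}s_{\alpha}.
\end{equation}
The elements
$$\mathbf{e}=\frac12\sum_{i}x_{i}^{2},\qquad\mathbf{f}=-\frac12\sum_{i}y_{i}^{2},\qquad\mathbf{h}=\sum_{i}x_{i}y_{i}+\frac{r}{2}-\nu\sum_{\alpha\in\Phi^{+}}s_{\alpha}$$
form an $\mathfrak{sl}_{2}$-triple, with $[\mathbf{h},x_{i}]=x_{i}$ and $[\mathbf{f},x_{i}]=-y_{i}$ (see \cite{BEG}). Let $L_{\nu}(\triv)$ be the simple quotient of the polynomial representation $\C[x]$.

\begin{prop}[\cite{BEG,Rou}]\label{bgg}
Let $\nu=d/h$ with $d>0$ prime to $h$. Then $L_{\nu}(\triv)$ has dimension $d^{r}$. It has a resolution whose $j$-th term is the standard module $\C[x]\otimes\Lambda^{j}$, generated in degree $dj$.
\end{prop}

In particular, $\mathrm{Tor}_{j}^{\C[x]}(L_{\nu}(\triv),\C)$ is $\Lambda^{j}$, placed in degree $dj$. Recall that the $\Lambda^{j}$ are irreducible and pairwise distinct.

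\subsection{Affine Springer fibers and Hitchin fibers}

We may take $\gamma$ in the Kostant section. The variety $\Bh_{\gamma}$ is then projective and connected \cite{KL}, and it carries an action of $\Gm$. We set
$$M=H^{*}_{\Gm}(\Bh_{\gamma},\C)^{S_{\gamma}},$$
which is a module over $H^{*}_{\Gm}(\mathrm{pt})=\C[\ep]$. The cohomology of $\Bh_{\gamma}$ is pure \cite{GKM}, so $M$ is free and $M/\ep M=H^{*}$.

The next theorem collects what we need about the parabolic Hitchin fibration over a weighted projective line. See \cite[Theorem 1.2.7, \S\S6.2--6.6, 7.3--7.4, 8.3--8.5]{OY}.

\begin{thm}[\cite{OY}]\label{oy}
There is a representation $\cA=\cA_{0}\oplus A$ of $\Gm$, with weight zero on $\cA_{0}$ and positive weights on $A$. There are also a stable open subset $\cA^{\mathrm{ell}}\subset\cA$, a smooth Deligne--Mumford stack $\cM$, and a flat proper equivariant map $\varphi:\cM\to\cA^{\mathrm{ell}}$, with the following properties.
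\begin{enumerate}[(a)]
\item The space $\cA_{0}$ parametrizes the homogeneous characteristic polynomials of slope $\nu$. The point $a$ given by $\gamma$ lies in $\cA^{\mathrm{ell}}$. There is a finite surjective equivariant map $\Bh_{\gamma}\to\varphi^{-1}(a)$, and it identifies $H^{*}_{\Gm}(\varphi^{-1}(a))$ with $M$. The determinant line bundle and the line bundles attached to weights of $G$ are pulled back from equivariant line bundles on $\cM$.
\item Let $P_{p}M$ be the filtration induced by the perverse truncations ${}^{\mathfrak{p}}\tau_{\leq p+\dim\cA}\,\varphi_{*}\C$. It is stable under the Springer action of $W$. Its graded pieces form local systems of $W$-modules as $a$ varies in the regular semisimple locus of $\cA_{0}$.
\item The algebra $\mathfrak{H}_{\nu}$, with the right side of (\ref{relation}) multiplied by $\ep$, acts on $\gr^{P}M$. Here $W$ acts by the Springer action. The $x_{i}$ act by the Chern classes attached to the weights, and have degree $(2,1)$ for the cohomological and perverse gradings. The $y_{i}$ have degree $(0,-1)$.
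\item After setting $\ep=1$, the monodromy invariant part of $\gr^{P}M$ is $L_{\nu}(\triv)$.
\end{enumerate}
\end{thm}

The perverse filtration on $H^{*}$ is the image of that on $M$. By the equivariant decomposition theorem \cite{BL}, the filtration on $M$ splits. Hence each $M_{p}=\gr^{P}_{p}M$ is free over $\C[\ep]$, and $M_{p}/\ep M_{p}=\gr^{P}_{p}H^{*}$.

Let $N$ be the relative dimension of $\varphi$. Since $\varphi$ is flat, we have $P_{-1}M=0$. Also $1\in P_{0}M$. We set
$$L=\bigoplus_{p}L_{p},\qquad L_{p}=M_{p}/(\ep-1)M_{p}.$$
This is a finite dimensional $\mathfrak{H}_{\nu}$-module. Let $F_{i}L$ be the image of the part of cohomological degree $i$. Then $F_{i-2}L\subset F_{i}L$, and
\begin{equation}\label{filtration}
F_{i}L_{p}/F_{i-2}L_{p}=\gr^{P}_{p}H^{i},\qquad x_{j}F_{i}L\subset F_{i+2}L,\qquad y_{j}F_{i}L\subset F_{i}L.
\end{equation}
If $m=h$, then $\dim H^{*}=d^{r}$ by \cite{Som}. So in this case $L=L_{\nu}(\triv)$, by (d) and Proposition \ref{bgg}.

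\subsection{Hodge--Riemann relations for projective maps}

Let $Y$ be a projective variety with finite quotient singularities. Let $\psi:Y\to B$ be a surjection onto a projective variety of dimension $b$, with fibers of pure dimension $N$. Let $\eta\in H^{2}(Y)$ be relatively ample, and let $\ep\in H^{2}(Y)$ be pulled back from an ample class on $B$.

Filter $H^{*}(Y)$ by the truncations ${}^{\mathfrak{p}}\tau_{\leq p+b}\,\psi_{*}\C$, and write $\bar{H}^{i}_{p}$ for the graded pieces. Cup product with $\eta$ raises $p$ by $2$, and cup product with $\ep$ preserves $p$. For $p\leq N$ and $i\leq b+p$, we set
$$\Prim^{i}_{p}=\{u\in\bar{H}^{i}_{p}\mid\eta^{N-p+1}u=0,\ \ep^{b+p-i+1}u=0\}.$$
We write $C$ for the Weil operator and $\kappa_{i}=(-1)^{i(i-1)/2}$. Note that $\kappa_{i+2}=-\kappa_{i}$.

\begin{thm}[\cite{dCM,Sai}]\label{hr}
\mbox{}
\begin{enumerate}[(a)]
\item The $P_{p}$ are Hodge substructures. If $u\in P_{p}$, $u'\in P_{p'}$ and $p+p'<2N$, then $\int_{Y}uu'=0$.
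\item The space $\bar{H}$ is the direct sum of the spaces $\eta^{j}\ep^{l}\Prim^{i}_{p}$ with $0\leq j\leq N-p$ and $0\leq l\leq b+p-i$. Each of these is isomorphic to $\Prim^{i}_{p}$.
\item The Hermitian form $\kappa_{i}\int_{Y}\eta^{N-p}\ep^{b+p-i}\,Cu\cdot\overline{u'}$ is positive definite on $\Prim^{i}_{p}$.
\end{enumerate}
\end{thm}

For smooth $Y$ this is \cite[\S2.1]{dCM}. In our generality the constant sheaf is still the intersection complex up to shift. The statement then follows from \cite[Th\'eor\`eme 5.3.1]{Sai}, applied first to $\psi$ and then to the map from $B$ to a point.

\section{Combinatorics}

\subsection{Triangular series}

Let $F=\sum_{p\geq0}F_{p}$ be a finite sum, where $F_{p}$ is a Laurent polynomial in $q^{1/2},t^{1/2}$ of total degree $p$ with coefficients in the representation ring of $W$. We put $F_{p}=0$ for $p<0$. For $u=q$ or $u=t$, the part of $\langle FE(u),\tau\rangle$ of degree $p$ is
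$$A_{p,\tau}(u)=\sum_{k=0}^{r}(-u)^{k}\langle F_{p-k}\otimes\Lambda^{k},\tau\rangle.$$

\begin{dfn}
The series $F$ is \emph{$\nu$-triangular} if $A_{p,\tau}(q)=0$ whenever $p<\nu c_{\tau}$, and $A_{p,\tau}(t)=0$ whenever $p>\nu c_{\tau}$.
\end{dfn}

\begin{prop}\label{solve}
Let $F$ be $\nu$-triangular. Put $C_{p}=\sum_{p'\leq p}F_{p'}(q,1)$ and $g_{\tau}=\langle F(q,1)E(1),\tau\rangle$. Then
$$C_{p}=\sum_{\pi}g_{\tau_{0}}\,\mult(\pi)\,q^{b(\pi)}\,\tau_{l},$$
where $\pi$ runs over the walks with $p_{0}\geq\nu c_{\tau_{0}}$ and $p_{l}=p$.
\end{prop}

\begin{proof}
Suppose that $p<\nu c_{\tau}$. We sum the equations $A_{p',\tau}(q)=0$ over $p'\leq p$ and put $t=1$. This gives
$$\langle C_{p},\tau\rangle=\sum_{k=1}^{r}(-1)^{k-1}q^{k}\langle C_{p-k}\otimes\Lambda^{k},\tau\rangle.$$
Suppose that $p\geq\nu c_{\tau}$. Then $A_{p',\tau}(t)=0$ for all $p'>p$. So the sum of the $A_{p',\tau}(t)$ over $p'\leq p$ is the whole of $\langle FE(t),\tau\rangle$. At $t=1$ this gives
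$$\langle C_{p},\tau\rangle=g_{\tau}+\sum_{k=1}^{r}(-1)^{k-1}\langle C_{p-k}\otimes\Lambda^{k},\tau\rangle.$$
The sum over walks satisfies the same two recursions, as one sees by removing the last step. Both sides vanish for $p<0$, so they agree.
\end{proof}

\subsection{A generalization of Hikita's polynomials}

\begin{prop}\label{solvecox}
Let $\nu=d/h$, and let $F$ be $\nu$-triangular with $F_{0}=\triv$. Assume that the following hold whenever $p=\nu c_{\tau}>0$:
\begin{enumerate}[(1)]
\item if $\tau$ is not an exterior power of $V$, then $A_{p,\tau}(t)=0$;
\item if $\tau=\Lambda^{j}$, then $t^{j}A_{p,\tau}(q)=q^{j}A_{p,\tau}(t)$.
\end{enumerate}
Then $F=Z_{d}$.
\end{prop}

\begin{proof}
For each $p>0$ and each $\tau$, the hypotheses give an equation
$$\langle F_{p},\tau\rangle=\sum_{k=1}^{r}(-1)^{k-1}u_{k}\,\langle F_{p-k}\otimes\Lambda^{k},\tau\rangle.$$
If $A_{p,\tau}(q)=0$ we may take $u_{k}=q^{k}$, and if $A_{p,\tau}(t)=0$ we may take $u_{k}=t^{k}$. In case (2) we have $p=dj$ and
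$$\sum_{k=0}^{r}(-1)^{k}(q^{j}t^{k}-q^{k}t^{j})\langle F_{p-k}\otimes\Lambda^{k},\tau\rangle=0,$$
so we may take $u_{k}=(q^{j}t^{k}-q^{k}t^{j})/(q^{j}-t^{j})$. These are the weights of Definition \ref{defZ}. Hence $F$ and $Z_{d}$ satisfy the same recursion, with the same initial term.
\end{proof}

\begin{exa}
Let $W=\mathfrak{S}_{3}$ and $d=4$. The numbers $\nu c_{\tau}$ for $\triv$, $V$, $\sgn$ are $0$, $4$, $8$. The recursion gives
\begin{align*}
Z_{4}={}&(1+qt+q^{2}t+q^{2}t^{2}+q^{3}t^{3})\,\triv\\
&+(q+q^{2}+q^{2}t+q^{3}t+q^{3}t^{2})\,V+q^{3}\,\sgn.
\end{align*}
This is the series of Theorem \ref{hikita} for $n=3$, $d=4$.
\end{exa}

\section{Affine Springer fibers and the walk formula}

\subsection{Notation}

By Theorem \ref{oy}(b), the series $\cF_{\gamma}$ does not depend on $a$, so we take $a$ general. The affine space $a+A$ is contracted to $a$ by $\Gm$, and therefore lies in $\cA^{\mathrm{ell}}$. By generic smoothness, $\mathcal{Y}=\varphi^{-1}(a+A)$ is smooth. By generic base change, restriction to $a+A$ commutes with the perverse truncations of $\varphi_{*}\C$, up to the shift by $\dim\cA_{0}$. Since $\varphi$ is proper and the action is contracting, $M=H^{*}_{\Gm}(\mathcal{Y})$, and $P$ is the perverse filtration for $\mathcal{Y}\to a+A$. We identify $a+A$ with $A$.

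By Theorem \ref{oy}(a), there is an equivariant line bundle on $\mathcal{Y}$ whose pullback to $\Bh_{\gamma}$ is the restriction of an ample bundle on the affine flag variety. Let $\eta\in M$ be its Chern class. The bundle is ample on the fiber over $0$. Ampleness on fibers is an open and $\Gm$-invariant condition, so the bundle is relatively ample over $A$.

Let $k$ be a large integer, and let $\Gm$ act on $\C^{k}$ with weight one. We set
$$U=(A\times\C^{k})\setminus\{0\},\qquad B=U/\Gm,$$
and we let $Y$ be the coarse moduli space of $[(\mathcal{Y}\times_{A}U)/\Gm]$. Then $B$ is a weighted projective space, and $\psi:Y\to B$ is as in section 2.3. After rescaling $\ep$ and the $y_{i}$ by a nonzero real number, we may assume that $\ep$ gives an ample class on $B$.

Restriction defines a ring homomorphism $M\to H^{*}(Y)$. It is compatible with the decomposition of $\varphi_{*}\C$ into shifted perverse sheaves. In degrees less than $2k-1$ it is an isomorphism on each summand, because $U$ contains $A\times(\C^{k}\setminus\{0\})$ and is obtained from $A\times\C^{k}$ by removing a point. Hence $M^{i}_{p}=\bar{H}^{i}_{p}$ in these degrees. Since $L$ is finite dimensional, we can take $k$ so large that every class used below to represent an element of $L$ lies in this range.

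Theorem \ref{hr}(b) now gives a decomposition
\begin{equation}\label{splitting}
L=\bigoplus_{i,p}\ \bigoplus_{j=0}^{N-p}\eta^{j}\Prim^{i}_{p}.
\end{equation}
Let $L^{(i)}$ be the sum of the terms $\eta^{j}\Prim_{p}^{i-2j}$. Then $F_{i}L=L^{(i)}\oplus F_{i-2}L$.

\begin{lem}\label{sltwo}
The class $\eta$ acts on $L$ as $\mu\mathbf{e}$ for some nonzero real number $\mu$. The element $\mathbf{h}$ acts on $L_{p}$ as $p-N$, and $N=\nu|\Phi^{+}|-r/2$.
\end{lem}

\begin{proof}
The invariant quadratic form on the Cartan subalgebra of the affine Kac--Moody algebra defines a class in the torus equivariant cohomology of the affine flag variety. Being invariant under the affine Weyl group, this class has the same restriction to every fixed point. It is therefore a constant. An ample class has nonzero level, so in $M$ we obtain a relation
$$\ep\eta=\frac{\mu}{2}\sum_{i}x_{i}^{2}+(\mbox{a linear combination of the }\ep x_{i}\mbox{ and }\ep^{2})$$
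with $\mu$ real and nonzero. The last term raises $P$ by at most one. Hence $\eta=\mu\mathbf{e}$ as operators $L_{p}\to L_{p+2}$.

Let $\mathbf{h}'$ act on $L_{p}$ as $p-N$. By (\ref{splitting}), the pair $\mathbf{e},\mathbf{h}'$ extends to an $\mathfrak{sl}_{2}$-triple in $\mathrm{End}(L)$. Thus $\mathbf{h}-\mathbf{h}'$ lies in both the kernel and the image of $\mathrm{ad}\,\mathbf{e}$, which forces it to be nilpotent. It is also semisimple, because $\mathbf{h}$ and $\mathbf{h}'$ are semisimple and commute. So $\mathbf{h}=\mathbf{h}'$.

Finally, $1\in L_{0}$ is fixed by $W$ and killed by the $y_{i}$. Applying $\mathbf{h}$ to it gives the formula for $N$.
\end{proof}

\subsection{A Hermitian form}

\begin{prop}\label{form}
There is a Hermitian form $(-,-)$ on $L$ with the following properties.
\begin{enumerate}[(1)]
\item The spaces $L_{p}\cap L^{(i)}$ are mutually orthogonal.
\item The form $\kappa_{i}(-,-)$ is positive definite on $L^{(i)}$.
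\item We have $(x_{j}u,u')=(u,y_{j}u')$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u\in M^{i}_{p}$ and $u'\in M^{i'}_{2N-p}$ with $i\equiv i'\bmod 2$, we set
$$I(u,u')=\int_{Y}\ep^{\,N+b-(i+i')/2}\,uu'.$$
This is well defined by Theorem \ref{hr}(a), and it does not change when $u$ or $u'$ is multiplied by $\ep$. It therefore defines a bilinear form on $L$, which we take to be zero on all other pairs of components. Both $x_{j}$ and $\eta$ act by cup product, so they are self-adjoint for $I$.

By Lemma \ref{sltwo}, the operators $\eta$, $\mathbf{h}$ and $\eta^{-}=\mu^{-1}\mathbf{f}$ form an $\mathfrak{sl}_{2}$-triple on $L$. The Weil operator and complex conjugation act on $L$ and commute with $x_{j}$, $\eta$ and $\mathbf{h}$. They also commute with $\eta^{-}$, since $\eta^{-}$ is determined by $\eta$ and $\mathbf{h}$. Let
$$\mathsf{w}=\exp(\eta)\exp(-\eta^{-})\exp(\eta).$$
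For $u\in\Prim^{i}_{p}$ we have
\begin{equation}\label{weyl}
\mathsf{w}(\eta^{j}u)=(-1)^{j}\frac{j!}{(N-p-j)!}\,\eta^{N-p-j}u.
\end{equation}
We define
$$(u,u')=I(Cu,\mathsf{w}\overline{u'}).$$
Since $\mathsf{w}$ maps $L_{p}$ to $L_{2N-p}$, distinct $L_{p}$ are orthogonal.

Take $u\in\Prim^{i}_{p}$ and $u'\in\Prim^{i'}_{p'}$ with $i\equiv i'\bmod2$, and suppose that $p+2j=p'+2j'$. By (\ref{weyl}), the number $(\eta^{j}u,\eta^{j'}u')$ is a positive multiple of
$$(-1)^{j'}\int_{Y}\eta^{\,N-(p+p')/2}\,\ep^{\,b+(p+p')/2-(i+i')/2}\,Cu\cdot\overline{u'}.$$
If $p\neq p'$, the power of $\eta$ kills the class of larger perverse degree. If $p=p'$ and $i\neq i'$, the power of $\ep$ kills the class of larger cohomological degree. In both cases the integral vanishes, by Theorem \ref{hr}(a). So the summands of (\ref{splitting}) are orthogonal. By Theorem \ref{hr}(c), the form on $\eta^{j}\Prim^{i}_{p}$ is Hermitian and definite, of sign $(-1)^{j}\kappa_{i}=\kappa_{i+2j}$. This proves (1) and (2).

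The operator $x_{j}$ commutes with $\eta$ and has weight one. Hence $x_{j}$ and $[\eta^{-},x_{j}]=-\mu^{-1}y_{j}$ span a standard representation of $\mathfrak{sl}_{2}$ in $\mathrm{End}(L)$, and $\mathsf{w}^{-1}x_{j}\mathsf{w}=-\mu^{-1}y_{j}$. It follows that
\begin{equation}\label{adjoint}
(x_{j}u,u')=-\mu^{-1}(u,y_{j}u').
\end{equation}
If $N=0$, then $L=L_{0}$, both sides of (3) vanish, and we are done.

Let $N>0$. We claim that $\mu<0$. We have $F_{0}L=\C\cdot1\subset L_{0}$, so the vector $x_{j}1\in F_{2}L_{1}$ lies in $L^{(2)}$. Thus $(x_{j}1,x_{j}1)\leq0$, whereas $(1,1)>0$. On the other hand, (\ref{relation}) gives
$$\sum_{j}y_{j}x_{j}1=(r-2\nu|\Phi^{+}|)\cdot1=-2N\cdot1.$$
So (\ref{adjoint}) yields $\sum_{j}(x_{j}1,x_{j}1)=2N\mu^{-1}(1,1)$, and the claim follows. Multiplying the form on $L_{p}$ by $|\mu|^{p}$ now turns (\ref{adjoint}) into (3), and preserves (1) and (2).
\end{proof}

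\subsection{Koszul complexes}

Let $\Lambda=\bigoplus_{k}\Lambda^{k}$, with its standard Hermitian metric. Let $e_{j}$ be exterior multiplication by the $j$-th basis vector, and let $\iota_{j}$ be its adjoint. On $L\otimes\Lambda$ we consider the differentials
$$\partial=\sum_{j}x_{j}\otimes\iota_{j},\qquad\delta=\sum_{j}y_{j}\otimes e_{j}.$$
They commute with the diagonal action of $W$. They also preserve the \emph{total degree}, which is $p$ on $L_{p-k}\otimes\Lambda^{k}$. The following identity is standard; compare \cite{DJO,Ciu}.

\begin{lem}\label{casimir}
On the $\tau$-isotypic part of total degree $p$, we have $\partial\delta+\delta\partial=p-\nu c_{\tau}$.
\end{lem}

\begin{proof}
We have
$$\partial\delta+\delta\partial=\sum_{j}x_{j}y_{j}\otimes1+\sum_{i,j}[y_{i},x_{j}]\otimes e_{i}\iota_{j}.$$
On $\Lambda^{k}$ we have $\sum_{j}e_{j}\iota_{j}=k$ and $\sum_{i,j}\alpha_{i}\alpha^{\vee}_{j}e_{i}\iota_{j}=1-s_{\alpha}$. By (\ref{relation}), the operator therefore equals
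$$\mathbf{h}-\frac{r}{2}+k+\nu\sum_{\alpha\in\Phi^{+}}s_{\alpha}\otimes s_{\alpha}.$$
By Lemma \ref{sltwo}, on $L_{p-k}\otimes\Lambda^{k}$ this is $p-\nu\sum_{\alpha}(1-s_{\alpha}\otimes s_{\alpha})$.
\end{proof}

By (\ref{filtration}), the operators $x_{j}$ and $y_{j}$ induce operators $x_{j}'$ and $y_{j}'$ on $\gr^{F}L=\gr^{P}H^{*}$, of cohomological degrees $2$ and $0$. We put
$$K=\gr^{P}H^{*}\otimes\Lambda,\qquad\partial'=\sum_{j}x_{j}'\otimes\iota_{j},\qquad\delta'=\sum_{j}y_{j}'\otimes e_{j}.$$
Let $K_{p,\tau}$ be the $\tau$-isotypic part of total degree $p$. It is a complex for $\partial'$ and also for $\delta'$.

\begin{thm}\label{koszul}
\mbox{}
\begin{enumerate}[(1)]
\item If $p<\nu c_{\tau}$, then $(K_{p,\tau},\partial')$ is exact.
\item If $p>\nu c_{\tau}$, then $(K_{p,\tau},\delta')$ is exact.
\item If $p=\nu c_{\tau}$, then the two complexes have homology of the same dimension in each cohomological and exterior degree. In each exterior degree, the homology of $\partial'$ is isomorphic as a $W$-module to the corresponding part of the homology of $(L\otimes\Lambda,\partial)$.
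\end{enumerate}
\end{thm}

\begin{proof}
We identify $\gr^{F}L$ with $L=\bigoplus_{i}L^{(i)}$ as a vector space. Let $u\in L^{(i)}$ and $u'\in L^{(i')}$ with $i'<i$. Then $y_{j}u'\in F_{i'}L$, so
$$(x_{j}u,u')=(u,y_{j}u')=0.$$
Hence $x_{j}=x_{j}'+x_{j}''$, where $x_{j}''$ preserves each $L^{(i)}$. Taking adjoints, we get $y_{j}=y_{j}'+y_{j}''$, where $y_{j}''$ maps $L^{(i)}$ to $L^{(i-2)}$. We write $\partial=\partial'+\partial''$ and $\delta=\delta'+\delta''$ accordingly.

Give $L$ the positive definite form that equals $\kappa_{i}(-,-)$ on $L^{(i)}$, and denote adjoints for it by $*$. Since $\kappa_{i+2}=-\kappa_{i}$, Proposition \ref{form}(3) gives $(x_{j}')^{*}=-y_{j}''$ and $(y_{j}')^{*}=x_{j}''$. Thus
$$(\partial')^{*}=-\delta'',\qquad(\delta')^{*}=\partial''.$$

The operator $\partial\delta+\delta\partial$ preserves the filtration $F$. By Lemma \ref{casimir}, it induces on $K$ the operator $\lambda$ that acts on $K_{p,\tau}$ as $p-\nu c_{\tau}$. In terms of our splitting, $\lambda$ is the component of cohomological degree zero, namely
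$$\partial'\delta''+\delta''\partial'+\partial''\delta'+\delta'\partial''.$$
Writing $\Box(T)=TT^{*}+T^{*}T$, we obtain
\begin{equation}\label{laplace}
\lambda=\Box(\delta')-\Box(\partial').
\end{equation}
In particular $\lambda$ is self-adjoint. It commutes with $\partial'$ and $\delta'$, hence also with their adjoints.

Both Laplacians are positive semidefinite. On an eigenspace where $\lambda<0$, equation (\ref{laplace}) shows that $\Box(\partial')$ is positive definite, so $\partial'$ is exact there. On an eigenspace where $\lambda>0$, the same holds for $\delta'$. Passing to the direct summands $K_{p,\tau}$ proves (1) and (2).

On the kernel of $\lambda$ the two Laplacians coincide. Their common kernel $\mathcal{H}$ represents the homology of both $\partial'$ and $\delta'$ on $\ker\lambda$, compatibly with the total, cohomological and exterior degrees.

Filter $L\otimes\Lambda$ by giving $F_{i}L\otimes\Lambda^{k}$ the degree $i+2k$. This is a $W$-stable filtration of the complex $(L\otimes\Lambda,\partial)$, with associated graded $(K,\partial')$. Every element of $\mathcal{H}$ is killed by $\partial'$ and by $\partial''=(\delta')^{*}$, so it is a cycle for $\partial$. The spectral sequence therefore degenerates on $\ker\lambda$. This gives the last assertion of (3).

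The same argument applies to $\delta$, since $\mathcal{H}$ is killed by $\delta'$ and by $\delta''=-(\partial')^{*}$. To finish the first assertion, we must separate the different $\tau$ in $\ker\lambda$. It suffices to know that $(-,-)$ is $W$-invariant, for then $W$ preserves the splitting and is unitary for the positive form.

Over the open set of the Hitchin base on which the residue at the parabolic point is regular semisimple, $W$ acts by deck transformations, which preserve integration along the fibers. The Springer action is the intermediate extension of this action, so it preserves the Verdier self-duality of $\varphi_{*}\C$ and the Hodge structure. Thus $W$ preserves $I$ and commutes with $C$ and with conjugation. It also commutes with $\mathsf{w}$, by Lemma \ref{sltwo}. Hence $(-,-)$ is $W$-invariant, and $\mathcal{H}$ is the direct sum of its isotypic parts.
\end{proof}

\subsubsection*{Proof of the main theorems}

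We apply the notation of section 3.1 to $F=\cF_{\gamma}$. Consider the summand $\gr^{P}_{p-k}H^{i}\otimes\Lambda^{k}$ of $K$. The differential $\partial'$ preserves $i+2k$, and $\delta'$ preserves $i$. We give this summand the weight $q^{k}\cdot q^{i/2}t^{\,p-k-i/2}$ in the first complex and $t^{k}\cdot q^{i/2}t^{\,p-k-i/2}$ in the second. Then each differential preserves the weights. The weighted Euler characteristics of the multiplicity spaces of $\tau$ are
\begin{equation}\label{euler}
A_{p,\tau}(q)\mbox{ for }(K_{p,\tau},\partial'),\qquad A_{p,\tau}(t)\mbox{ for }(K_{p,\tau},\delta').
\end{equation}

\begin{proof}[Proof of Theorems \ref{triangular} and \ref{allslopes}]
By (\ref{euler}) and Theorem \ref{koszul}(1),(2), the series $\cF_{\gamma}$ is $\nu$-triangular. This is Theorem \ref{triangular}. Theorem \ref{allslopes} now follows from Proposition \ref{solve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coxeter}]
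Here $L=L_{\nu}(\triv)$, so $F_{0}=\triv$. The homology of $(L\otimes\Lambda,\partial)$ is $\mathrm{Tor}^{\C[x]}(L,\C)$. By Proposition \ref{bgg}, it consists of one copy of $\Lambda^{j}$ in exterior degree $j$ and total degree $dj$, for each $j$.

Let $p=\nu c_{\tau}$. If $\tau$ is not an exterior power, Theorem \ref{koszul}(3) shows that both complexes on $K_{p,\tau}$ are exact. So $A_{p,\tau}(t)=0$.

If $\tau=\Lambda^{j}$, the homology of $\partial'$ on $K_{p,\tau}$ is one copy of $\Lambda^{j}$ in exterior degree $j$. It is irreducible, so it lies in a single cohomological degree $i$. By Theorem \ref{koszul}(3), the same holds for $\delta'$, with the same $i$. Putting $\chi=q^{i/2}t^{\,p-j-i/2}$, we get from (\ref{euler})
$$A_{p,\tau}(q)=(-q)^{j}\chi,\qquad A_{p,\tau}(t)=(-t)^{j}\chi.$$
The hypotheses of Proposition \ref{solvecox} are therefore satisfied, and $\cF_{\gamma}=Z_{d}$.
\end{proof}

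\begin{cor}\label{positivity}
For every Weyl group and every $d>0$ prime to $h$, the series $Z_{d}$ is a polynomial whose coefficients are characters of $W$. With $N=r(d-1)/2$, its homogeneous parts satisfy
$$(Z_{d})_{2N-p}=(qt)^{N-p}(Z_{d})_{p}.$$
\end{cor}

\begin{proof}
For $m=h$ the variety $\Bh_{\gamma}$ is paved by affine spaces \cite{GKM,Som}, so only even $i$ occur. By (\ref{splitting}), the map $\eta^{N-p}$ is a $W$-equivariant isomorphism $\gr^{P}_{p}H^{i}\to\gr^{P}_{2N-p}H^{i+2N-2p}$ for $p\leq N$. This gives the symmetry, which sends $q^{a}t^{a'}$ to $q^{N-a'}t^{N-a}$. Since $0\leq a\leq N$ in every term, it follows that $a'\geq0$ as well.
\end{proof}

\begin{exa}\label{ranktwo}
Let $G$ be of type $A_{2}$, $B_{2}$ or $G_{2}$, and let $\nu=d/h$. Then $N=d-1$, and $c_{\tau}\geq h$ for every $\tau\neq\triv$. Consider
$$\Psi=\frac{(1-q^{2})(1-q^{h})}{(1-qt)(1-q^{h-1}t)}\,E(q)^{-1}.$$
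The series $\Psi E(q)$ is a multiple of $\triv$, and $\langle\Psi E(t),\triv\rangle=1$ by Solomon's formula \cite{Sol}. So $\Psi$ satisfies the recursion for $Z_{d}$ in degrees less than $d$. Hence $\cF_{\gamma}$ agrees with $\Psi$ in degrees at most $N$, and Corollary \ref{positivity} gives the remaining degrees.
\end{exa}

\begin{rem}\label{nostrat}
For $G=Sp_{4}$ and $\nu=5/4$, Example \ref{ranktwo} gives
$$\langle\cF_{\gamma},\triv\rangle=1+qt+q^{3}t+q^{2}t^{2}+q^{3}t^{3}+q^{4}t^{4}.$$
Hikita's filtration is pulled back from closed unions of cells in the affine Grassmannian. If such a filtration produced this series, the union accounting for the terms of $t$-degree at most one would have Poincar\'e polynomial $1+q+q^{3}$. No projective variety has this Poincar\'e polynomial, since the square of an ample class on a threefold is nonzero.
\end{rem}

\end{document}
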